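# Joint Estimation of Diffusion Mean and Variance Can Remove Smeariness Only on Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusion mean of a distribution on a Riemannian manifold is the starting point of the best fitting Brownian motion. It was proposed that fitting the variance together with the mean excludes smeariness, that is, convergence slower than $n^{-1/2}$, except for a few singular distributions. We prove that among closed manifolds only spheres can have this property. Every closed manifold of dimension at least two that is not homeomorphic to a sphere carries a smooth positive density whose fitted mean and variance are unique, but whose estimated mean converges at rate $n^{-1/6}$ or slower. The same holds for generic metrics on spheres and for every closed surface other than the round sphere. We also show that smeariness can occur in all directions at once, and that fitting a full covariance matrix does not prevent this.

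## 1 Introduction

Axes, rotations, torsion angles and planar shapes are data on closed manifolds. Their usual location statistic is the Fréchet mean, which is asymptotically normal under regularity conditions (Bhattacharya and Patrangenaru, 2005; Hotz, Le and Wood, 2024). It can, however, converge more slowly than $n^{-1/2}$. This effect is called *smeariness*. It was found on the circle by Hotz and Huckemann (2015) and on spheres by Eltzner and Huckemann (2019); see also Tran, Eltzner and Huckemann (2021) and Pal (2026).

Eltzner, Hansen, Huckemann and Sommer (2023), cited below as EHHS, proposed a remedy. With $p$ the heat kernel, they minimize
$$L(\mu,t)=\mathbb E[-\ln p(X,\mu,t)]$$
over both the location $\mu$ and the variance $t$. Their Theorem 4.8 rests on the observation that, by the heat equation, $\partial_tL=0$ implies
$$\Delta_\mu L=\mathbb E\,|\nabla_\mu\ln p(X,\mu,t)|^2. \tag{1}$$
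The right side is positive except for distributions such as two antipodal atoms. EHHS conclude in their Corollary 4.9 that joint estimation excludes smeariness in all directions at once, and they regard the standard rate as valid outside exceptional cases. They expect that fitting a full covariance, in the model of Sommer and Svane (2017), will control each direction separately. The latest limit theorems for diffusion means known to us (Cao, 2026) prescribe $t$ and assume a positive definite Hessian, so they leave these questions open.

The contributions of this paper are the following.

1. A sphere theorem. If no smooth positive density on a closed manifold is smeary under joint estimation, then the manifold is homeomorphic to a sphere and its farthest point map is an isometric involution. A surface, or a locally conformally flat manifold, must be a round sphere.
2. Smeariness in all directions, for a suitable metric on every closed manifold of dimension at least three. Thus the conclusion drawn from (1) fails for the joint estimator.
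3. Smeariness in all directions with a fitted covariance matrix, on a flat two-dimensional torus.

The mechanism is as follows. Place most of the mass near a point $x$ of an $m$-manifold, and a small mass $\alpha$ at a cut point $z$ at distance $\varrho$. Then $t\nabla_\mu^2L\approx I-(\alpha/t)\operatorname{Cov}V$, where $V$ is the initial velocity of a random minimal geodesic from $x$ to $z$. Fitting the variance only enforces $\alpha/t\lesssim m/\varrho^2$. So the Hessian can degenerate once $\operatorname{Cov}V$ has an eigenvalue above $\varrho^2/m$. At a critical point of $p(\cdot,z,t)$ the trace of $\operatorname{Cov}V$ is $\varrho^2$. To avoid degeneracy, every critical point far from $z$ must therefore be a minimum, and this is possible only on a sphere.

The description of heat kernel derivatives by random geodesics is due to Neel and Stroock (2004), Neel (2007) and Neel and Sacchelli (2020), building on Molchanov (1975). Our limiting likelihood has the form of a Curie–Weiss free energy (Ellis and Newman, 1978). We also borrow a normal form for convex functions from Schulz (1991) and an averaging argument from Pu (1952).

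Section 2 gives the background and Section 3 states the results. Section 4 proves the sphere theorem, and Section 5 treats smeariness in all directions. Three lemmas are proved in Appendix A.

## 2 Background

### 2.1 The heat kernel

Throughout, $\mathcal M$ is a closed connected Riemannian manifold of dimension $m\ge2$ with distance $d$, and $p(x,y,t)$ is the heat kernel of $\frac12\Delta$. We use the following facts for $0<t\le1$.

- **(H1)** As $t\to0$, $2t\ln p(x,y,t)\to-d(x,y)^2$ uniformly (Hsu, 2002, Theorem 5.2.1). Also $p(x,y,t)\le Ct^{-m/2}e^{-d(x,y)^2/4t}$ (Li and Yau, 1986).
- **(H2)** Each derivative of $p$ in $(x,y,t)$ is bounded by $Ct^{-N}e^{-d(x,y)^2/2t}$, with $C$ and $N$ depending on its order (Ludewig, 2019).
- **(H3)** Off the cut locus, $p=(2\pi t)^{-m/2}e^{-d^2/2t}H(x,y,t)$, where $H$ is smooth and positive up to $t=0$ (Ludewig, 2019, Theorem 1.1). Moreover $H(x,y,0)^{-2}$ is the Jacobian of $\exp_x$ at $\log_xy$, so $H(x,y,0)=1+O(d(x,y)^2)$.

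### 2.2 Geometric statistics

For $\theta=(\mu,t)\in\mathcal M\times(0,\infty)$ write $\ell(y)=-\ln p(y,\mu,t)$ and $L_P(\theta)=\int\ell\,dP$. The *joint estimator* $\theta_n=(\mu_n,t_n)$ is any measurable minimizer of $L_n=L_{P_n}$, where $P_n$ is the empirical measure of $n$ independent draws from $P$.

We call $P$ *regular* if it has a smooth, strictly positive density. For every $P$ and $\sigma>0$, the distribution $P^\sigma$ with density $\int p(y,\cdot,\sigma)\,P(dy)$ is regular. As $\sigma\to0$, $L_{P^\sigma}\to L_P$ with all derivatives on compact sets, uniformly in $P$.

**Definition 2.1.** Let $k>0$. A distribution $P$ is *$k$-smeary* if $L_P$ has a unique minimizer $(\mu,t)$ and
$$n^{1/(2k+2)}\log_\mu\mu_n$$
converges in distribution to a vector with a Lebesgue density on a nonzero subspace of $T_\mu\mathcal M$. It is *fully $k$-smeary* if this subspace is $T_\mu\mathcal M$.

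The next lemma turns a degenerate minimum into a limit law.

**Lemma 2.2.** *Let $p_\theta$ be a smooth family of positive probability densities on $\mathcal M$ with $\partial_vp_\theta\not\equiv0$ for all $v\ne0$. Let $P$ be regular, and let maximum likelihood estimators $\theta_n$ converge in probability to a minimizer $\theta_0$ of $L=-\int\ln p_\theta\,dP$. Suppose that, in a chart centered at $\theta_0$, the function $\Psi=L-L(\theta_0)$ is convex and vanishes to finite order on every line through $0$.*

*Then these orders have a largest value $r$, which is even. The directions of order $r$ form, with $0$, a subspace $F$. In this chart, $n^{1/(2r-2)}\theta_n$ converges in distribution to a vector with a Lebesgue density on $F$.*

The heat kernel satisfies the condition on $\partial_vp_\theta$. Indeed, if $\partial_vp\equiv0$ for $v=(v_\mu,v_t)$, then $d\phi(v_\mu)+\frac12v_t\Delta\phi(\mu)=0$ for every eigenfunction $\phi$. This extends to all smooth $\phi$, so $v=0$.

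## 3 Smeariness under joint estimation

**Theorem 3.1 (Sphere theorem).** *Suppose that $\mathcal M$ carries no regular distribution that is $k$-smeary for an even $k\ge2$. Then:*

1. *$\mathcal M$ is homeomorphic to $\mathcal S^m$.*
2. *Every $z\in\mathcal M$ has a unique farthest point $Az$, and $d(z,Az)=\operatorname{diam}\mathcal M$. The map $A$ is an isometric involution.*
3. *If $m=2$, or if $\mathcal M$ is locally conformally flat, then $\mathcal M$ is a round sphere.*

*Moreover, every $\mathcal M$ that is not simply connected carries a regular $2$-smeary distribution.*

Thus the rate $n^{-1/6}$ occurs, for every metric, on tori, real projective spaces and rotation groups of dimension at least two. This rate or a slower one occurs on Kendall's planar shape spaces with at least four landmarks. It also occurs for every metric without nontrivial isometries, and such metrics are generic (Ebin, 1970). The distributions we construct can be taken arbitrarily close to a point mass in the weak topology.

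**Theorem 3.2.** *Every closed manifold of dimension $m\ge3$ has a Riemannian metric that carries a regular, fully $2$-smeary distribution.*

This is compatible with (1), which concerns the Hessian $L_{\mu\mu}$ at fixed $t$. The joint estimator is governed by $L_{\mu\mu}-L_{\mu t}L_{tt}^{-1}L_{t\mu}$, and in our example this matrix is zero.

On a flat torus, the anisotropic distributions of Sommer and Svane are the wrapped normal distributions with mean $\mu$ and covariance $\Sigma>0$. Since $\partial_\Sigma p=\frac12\nabla_\mu^2p$, an optimal $\Sigma$ gives the matrix form of (1),
$$\nabla^2_\mu L=\mathbb E[\nabla_\mu\ell\otimes\nabla_\mu\ell].$$
This is positive definite for regular $P$. It still does not secure the standard rate.

**Theorem 3.3.** *On the flat hexagonal torus there is a regular distribution with a unique best fitting wrapped normal distribution $(\mu,\Sigma)$ and the following property. Let $(\mu_n,\Sigma_n)$ maximize the sample likelihood over any compact neighborhood of $(\mu,\Sigma)$. Then $n^{1/6}\log_\mu\mu_n$ converges in distribution to a vector with a density on $\mathbb R^2$.*

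*Remark 1.* We make no claim about round spheres. For $m\ge3$ we also do not know whether a non-round metric can satisfy the hypothesis of Theorem 3.1.

## 4 Asymptotic analysis

Near a point $x$ we use the rescaled parameters $(\xi,b)$ given by
$$\mu=\exp_x(\varepsilon\xi),\qquad t=\varepsilon/b .$$
Expansions in $(\xi,b)$ are meant locally uniformly and with all derivatives. The sign $\doteq$ denotes equality up to a term independent of $(\xi,b)$.

### 4.1 Small $t$ asymptotics

**Lemma 4.1.** *Let $\varepsilon\to0$ along a sequence, let $x_\varepsilon\to x$ and $z_\varepsilon\to z$, and put $\varrho_\varepsilon=d(x_\varepsilon,z_\varepsilon)$. Using convergent orthonormal frames, define*
$$\Lambda_\varepsilon(\xi,\xi',b)=\ln\frac{p(\exp_{x_\varepsilon}\varepsilon\xi,\ \exp_{z_\varepsilon}\varepsilon\xi',\ \varepsilon/b)}{p(x_\varepsilon,z_\varepsilon,\varepsilon)}+\frac{(b-1)\varrho_\varepsilon^2}{2\varepsilon}.$$

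*(a) On compact sets, every derivative of $\Lambda_\varepsilon$ is bounded by a power of $|\ln\varepsilon|$.*

*(b) Along a subsequence, $\Lambda_\varepsilon(\xi,\xi',1)\to\ln\mathbb E\,e^{V\cdot\xi+V'\cdot\xi'}$ with all derivatives. Here $V=\dot\gamma(0)$ and $V'=-\dot\gamma(1)$ for a random minimal geodesic $\gamma:[0,1]\to\mathcal M$ from $x$ to $z$.*

In particular $|V|=|V'|=\varrho:=d(x,z)$, and at $(x_\varepsilon,z_\varepsilon,\varepsilon)$ we have
$$\varepsilon\nabla_x\ln p\to\mathbb EV,\qquad\varepsilon^2\nabla_x^2\ln p\to\operatorname{Cov}V,\qquad\varepsilon^2\nabla_x\nabla_z\ln p\to\operatorname{Cov}(V,V'). \tag{2}$$
The sequences are arbitrary, so $t\nabla\ln p$ and $t^2\nabla^2\ln p$ are bounded for $t\le1$. Define
$$\kappa=\limsup_{t\to0}\ \max_{x,z}\Big(t^2\lambda_{\max}\big(\nabla_x^2\ln p(x,z,t)\big)-\frac{d(x,z)^2}{m}\Big).$$
Taking $x=z$ shows that $\kappa\ge0$. We will prove that $\kappa>0$ produces smeariness and that $\kappa=0$ forces a sphere.

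The following lemma confines all global minimizers to the rescaled region.

**Lemma 4.2.** *Fix $C>0$. Let $P=P'+P''$ be a probability measure, where $P'\ge0$ is supported in the ball $B(x,C\sqrt\varepsilon)$ and $P''\ge0$ has mass at most $C\varepsilon$. Suppose that*
$$\Big|\int\log_xy\,P'(dy)\Big|\le C\varepsilon,\qquad\inf_\mu\int d(y,\mu)^2P(dy)\ge\varepsilon/C .$$
*There is $C'=C'(C,\mathcal M)$ such that, for small $\varepsilon$ and $\sigma\le\sigma_0(\varepsilon)$, the function $L_{P^\sigma}$ attains its minimum and every minimizer has $|\xi|\le C'$ and $1/C'\le b\le C'$. If the minimizer is unique, the joint estimator converges to it almost surely.*

### 4.2 Creating smeariness

**Proposition 4.3.** *Take a limit $V$ from Lemma 4.1 and put $\Lambda(\xi)=\ln\mathbb E\,e^{V\cdot\xi}$. Suppose that $\lambda=\sup_\xi\lambda_{\max}(\nabla^2\Lambda(\xi))$ is attained and that $\lambda>\varrho^2/m$. Then $\mathcal M$ carries a regular $k$-smeary distribution for some even $k\ge2$. If $V$ takes two opposite values with probability $\frac12$ each, then $k=2$.*

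*Proof.* **Step 1: a family of distributions.** Put $s_0=1/\lambda$, so that $0<s_0\varrho^2/m<1$. Let $y_i^\pm=\exp_{x_\varepsilon}(\pm\sqrt{m\varepsilon}\,e_i)$ for an orthonormal basis $e_1,\dots,e_m$. For $s$ near $s_0$ and bounded $h\in\mathbb R^m$, set
$$P_{s,h}=s\varepsilon\,\delta_{z_\varepsilon}+\Big(\frac{s\varrho_\varepsilon^2}{m}-s\varepsilon\Big)\delta_{x_\varepsilon}+\frac1{2m}\sum_{i,\pm}\Big(1-\frac{s\varrho_\varepsilon^2}{m}\pm\sqrt{m\varepsilon}\,h_i\Big)\delta_{y_i^\pm}.$$
For small $\varepsilon$ these are probability measures, and they satisfy the hypotheses of Lemma 4.2 at $x_\varepsilon$ with a common constant.

In normal coordinates, $d(y,\mu)^2-|y-\mu|^2$ is smooth and vanishes to second order in each of $y$ and $\mu$. Hence, for bounded $Y$, (H3) gives
$$\ell(\exp_{x_\varepsilon}\sqrt\varepsilon\,Y)\doteq\frac b2|Y-\sqrt\varepsilon\,\xi|^2-\frac m2\ln b-\frac{\varepsilon c_\varepsilon}b+O(\varepsilon^{3/2}),$$
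where $c_\varepsilon=\partial_tH(x_\varepsilon,x_\varepsilon,0)$. By definition, $\ell(z_\varepsilon)\doteq b\varrho_\varepsilon^2/2\varepsilon-\Lambda_\varepsilon(\xi,0,b)$.

Choose $\sigma=\sigma(\varepsilon)$ so small that Lemma 4.2 applies and smoothing changes these expansions only by $O(\varepsilon^2)$. The likelihood of $P_{s,h}^\sigma$ is then
$$L\doteq\frac m2(b-\ln b)+\varepsilon W_s(\xi,b)-\varepsilon\,h\cdot\zeta(\xi,b), \tag{3}$$
where
$$W_s=\frac b2|\xi|^2-s\Lambda_\varepsilon(\xi,0,b)+\frac{sm}2\ln b-\frac{c_\varepsilon}b+O(\sqrt\varepsilon),\qquad\zeta=b\xi+O(\varepsilon).$$
The function $W_s$ does not depend on $h$, and $\zeta$ depends on neither $s$ nor $h$.

Use $(\zeta,b)$ as coordinates on a large fixed box containing all minimizers. By Lemma 4.1(a), $L$ is strongly convex in $b$. Its minimizer in $b$ is $1+O(\varepsilon^{3/4})$, with all derivatives in $\zeta$. Therefore
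$$\varepsilon^{-1}\min_bL\doteq\Phi_{\varepsilon,s}(\zeta)-h\cdot\zeta,\qquad\Phi_{\varepsilon,s}\to\Phi_{0,s}:=\tfrac12|\zeta|^2-s\Lambda(\zeta),$$
with all derivatives and uniformly in $s$. The dependence on $h$ is exactly linear.

**Step 2: the limit function.** The function $\Phi_{0,s_0}$ is convex and real analytic, and it grows quadratically. So it is strictly convex. Its Hessian is singular somewhere, because $\lambda$ is attained. Among these points choose $\zeta_0$ whose kernel $N$ has the least dimension.

Write $\zeta=\zeta_0+v+u$ with $v\in N$ and $u\in N^\perp$. For $\varepsilon\ge0$ put
$$G_{\varepsilon,s}=\Phi_{\varepsilon,s}-\nabla\Phi_{0,s}(\zeta_0)\cdot\zeta .$$
By the implicit function theorem there are closed balls $B\subset N$ and $B'\subset N^\perp$ about $0$ with the following property. For $v\in B$ and $(\varepsilon,s)$ near $(0,s_0)$, the function $G_{\varepsilon,s}$ is strongly convex in $u\in B'$ and has an interior minimum. Call the minimum value $g_{\varepsilon,s}(v)$. Then $g_{\varepsilon,s}\to g_{0,s}$ with all derivatives, uniformly in $s$. The Hessian of $g$ is a Schur complement of the Hessian of $G$, which gives three facts:

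- For $s<s_0$, $\nabla^2g_{0,s}$ is positive definite on $B$.
- At the origin, $\nabla^2g_{0,s}(0)=(1-s\lambda)I_N$.
- At each point, $\nabla^2g_{0,s_0}$ is either positive definite or zero, by the minimality of $\dim N$.

The function $g_{0,s_0}$ is analytic and convex, and $0$ is its only minimizer. We claim that $0$ is an isolated zero of its Hessian. Otherwise the curve selection lemma gives a nonconstant analytic arc of zeros starting at $0$. The gradient is constant along this arc, hence zero, so the arc consists of minimizers. This proves the claim. Shrink $B$ so that $\nabla^2g_{0,s_0}>0$ on $B\setminus\{0\}$.

By analyticity and compactness of the unit sphere, there is an integer $r_0$ with
$$\sum_{j=2}^{r_0}|\partial_e^jg_{0,s_0}(0)|>0\qquad\text{for all unit vectors }e\in N. \tag{4}$$

**Step 3: the first loss of convexity.** Fix $s_1<s_0$ close to $s_0$. Let $s_\varepsilon$ be the smallest $s\ge s_1$ for which $\nabla^2g_{\varepsilon,s}$ fails to be positive definite at some point $v_\varepsilon\in B$. By Step 2, $s_\varepsilon$ exists for small $\varepsilon$, and $s_\varepsilon\to s_0$ and $v_\varepsilon\to0$. By continuity in $s$, the function $g=g_{\varepsilon,s_\varepsilon}$ is convex on $B$ and has a singular Hessian at $v_\varepsilon$. Put
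$$h_\varepsilon=\nabla\Phi_{0,s_\varepsilon}(\zeta_0)+\nabla g(v_\varepsilon),\qquad P=P^\sigma_{s_\varepsilon,h_\varepsilon}.$$

The functions $\Phi_{\varepsilon,s_\varepsilon}-h_\varepsilon\cdot\zeta$ converge to $G_{0,s_0}$, whose only minimizer is $\zeta_0$. So for small $\varepsilon$, every global minimizer of $L_P$ has $(v,u)\in B\times B'$. These minimizers correspond bijectively to those of the convex function $\tilde g(v)=g(v)-\nabla g(v_\varepsilon)\cdot v$.

One of them is $v_\varepsilon$. Condition (4) is open, so $\tilde g-\tilde g(v_\varepsilon)$ vanishes to order at most $r_0$ on every line through $v_\varepsilon$. By convexity the minimizer is unique.

Fix such an $\varepsilon$. The Hessian of $L_P$ in $(u,b)$ is positive definite. The Morse lemma with parameters gives coordinates $(v,w)$ in which $L_P\doteq\varepsilon\tilde g(v)+|w|^2$. Lemmas 4.2 and 2.2 now apply, with $4\le r\le r_0$. The subspace $F$ lies in the kernel of the Hessian of $L_P$. By (3), $\partial_b^2L_P>0$ also at fixed $\xi$, so this kernel projects injectively to $T_\mu\mathcal M$. Hence $P$ is $(r-2)$-smeary.

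If $V=\pm\varrho e$ with equal probabilities, then $N=\mathbb Re$ and $g_{0,s_0}(v)\doteq v^2/2-\varrho^{-2}\ln\cosh\varrho v$. In this case we can take $r_0=4$. ∎

### 4.3 The borderline case

**Proposition 4.4.** *If $\kappa=0$, then assertions 1–3 of Theorem 3.1 hold.*

*Proof.* By (2) and the symmetry of $p$, every limit in Lemma 4.1 satisfies
$$\operatorname{Cov}V\le\frac{\varrho^2}mI,\qquad\operatorname{Cov}V'\le\frac{\varrho^2}mI.$$
Since $\operatorname{tr}\operatorname{Cov}V=\varrho^2-|\mathbb EV|^2$, it follows that
$$\mathbb EV=0\quad\Longrightarrow\quad\operatorname{Cov}V=\frac{\varrho^2}mI. \tag{5}$$
The uniform statements below follow by applying these facts to a sequence of supposed counterexamples.

**Assertion 1.** Fix a small radius $\delta$. By (H3), for small $t$ and all $z$, the function $p(\cdot,z,t)$ has exactly one critical point in $B(z,\delta)$, a nondegenerate maximum. By (2) and (5), for small $t$ all its other critical points are nondegenerate minima.

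The complement of the maximum is connected, since $m\ge2$. It is the disjoint union of the open basins of the minima under the downward gradient flow. So there is exactly one minimum, which we call $A_tz$. By Reeb's theorem, a closed manifold with a Morse function having two critical points is homeomorphic to a sphere.

**Assertion 2.** By the implicit function theorem $A_t$ is smooth, with
$$dA_t=-(\nabla_x^2\ln p)^{-1}\nabla_x\nabla_z\ln p .$$
The Cauchy–Schwarz inequality gives $\|\operatorname{Cov}(V,V')\|\le\varrho^2/m$. With (5) we get $\|dA_t\|\le1+o(1)$ uniformly.

The map $A_t$ has no fixed point, so it has degree $\pm1$ and is onto. Along a sequence $t\to0$ it therefore converges uniformly to a surjective $1$-Lipschitz map $A$. Such a self-map of a compact metric space is an isometry (Burago, Burago and Ivanov, 2001, Theorem 1.6.15). In particular $A$ is smooth.

Let $x$ be any farthest point from $z$, and let $x_t$ minimize $t\ln p(\cdot,z,t)+d(\cdot,x)^2$. By (H1), $x_t\to x$, and hence $t\nabla_x\ln p(x_t,z,t)\to0$. By (5), the limit in Lemma 4.1(b), as a function of $\xi$ at $\xi'=0$, has a nondegenerate critical point at $0$. Along a subsequence, $p(\cdot,z,t)$ thus has a critical point within $o(t)$ of $x_t$. This point must be $A_tz$, so $x=Az$.

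Let $R(z)=\max_xd(x,z)=d(z,Az)$. Since $A$ is an isometry, $R(Az)=R(z)$. So $z$ is farthest from $Az$, and $A^2$ is the identity.

Suppose that the Lipschitz function $R$ is differentiable at $z$. Take a minimal geodesic from $z$ to $Az$, with inward unit tangents $v$ at $z$ and $v'$ at $Az$. The first variation formula gives
$$\nabla R(z)=-(v+dA^{-1}v'). \tag{6}$$
Thus $|\nabla R+v|=1$, that is, $|\nabla R|^2+2\nabla R\cdot v=0$. Since $z$ maximizes the distance from $Az$, Berger's lemma provides such a geodesic with $\nabla R\cdot v\ge0$. Hence $\nabla R=0$ almost everywhere, and $R$ equals $D=\operatorname{diam}\mathcal M$. Now (6) holds at every point and gives
$$dA^{-1}v'=-v. \tag{7}$$

**Assertion 3.** Put $q_t(x,y)=p(x,Ay,t)$ and $f_t(x)=q_t(x,x)$. We first show that the probability measures $\pi_t\propto f_t\,d\mathrm{vol}$ converge weakly to normalized volume.

Apply Lemma 4.1 with $z_\varepsilon=Ax_\varepsilon$. By (7), $dA^{-1}V'=-V$. Since $q_t$ is symmetric, its two gradients agree on the diagonal, so $\mathbb EV=-\mathbb EV=0$. By (2) and (5), the tensor $T_t=d_xd_yq_t|_{x=y}$ satisfies
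$$t^2T_t=-f_t\Big(\frac{D^2}mg+o(1)\Big)$$
uniformly, where $g$ now denotes the metric.

Expand $q_t$ in eigenfunctions that are even or odd under $A$. Every eigenfunction satisfies $\operatorname{div}(d\phi\otimes d\phi)=\frac14d\Delta(\phi^2)$, so $\operatorname{div}T_t=\frac14d\Delta f_t$. For smooth $\psi$ this gives
$$\int\langle T_t,\nabla^2\psi\rangle=\frac14\int f_t\,\Delta^2\psi .$$
Multiplying by $t^2/\int f_t$ yields $\int\Delta\psi\,d\pi_t\to0$. Every weak limit of $\pi_t$ is therefore harmonic, and so is normalized volume.

By uniformization, or by Kuiper (1949), the simply connected manifold $\mathcal M$ is conformal to the unit sphere $(\mathcal S^m,g_0)$. The conformal involution $A$ fixes a point of the hyperbolic ball, so it is conjugate to an orthogonal involution. It has no fixed point on the sphere. Hence we may assume that $g=\varphi^2g_0$ and $Ax=-x$.

Fix an integer $K$. Draw $x_0,\dots,x_{K-1}$ with density proportional to
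$$\prod_{i=0}^{K-1}p(x_i,x_{i+1},t/K),\qquad x_K=Ax_0 .$$
By the semigroup property and the invariance of $p$ under $A$, each $x_i$ has law $\pi_t$. By (H1), as $t\to0$ the chain concentrates on equally spaced points of minimal geodesics from $x_0$ to $Ax_0$. These geodesics have $g$-length $D$ and $g_0$-length at least $\pi$. Letting $t\to0$ and then $K\to\infty$, we find that the $g$-average of $1/\varphi$ is at least $\pi/D$.

Writing $\langle\cdot\rangle$ for the $g_0$-average, this says $\langle\varphi^m\rangle\le(D/\pi)\langle\varphi^{m-1}\rangle$. Averaging the $g$-lengths of great semicircles, as in Pu (1952), gives $D\le\pi\langle\varphi\rangle$. Therefore $\langle\varphi^m\rangle\le\langle\varphi\rangle\langle\varphi^{m-1}\rangle$. Since $\varphi$ and $\varphi^{m-1}$ are strictly positively correlated unless $\varphi$ is constant, the metric is round. ∎

*Proof of Theorem 3.1.* Suppose $\kappa>0$, and apply Lemma 4.1 to a sequence attaining the limit superior. Then $\lambda_{\max}(\nabla^2\Lambda(0))=\kappa+\varrho^2/m$. The definition of $\kappa$, applied at the points $\exp_{x_\varepsilon}\varepsilon\xi$, shows that $\lambda_{\max}(\nabla^2\Lambda(\xi))$ never exceeds this value. Proposition 4.3 then gives a regular smeary distribution. Under the hypothesis of the theorem we thus have $\kappa=0$, and Proposition 4.4 applies.

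Now let $\mathcal M$ not be simply connected. Let $c$ be a shortest noncontractible closed geodesic, with unit speed and length $2\varrho$. Put $x=c(0)$ and $z=c(\varrho)$. A path from $x$ to $z$ of length at most $\varrho$ forms a noncontractible loop with one half of $c$. This loop is shortest, hence smooth, so the path is the other half. The two halves are therefore the only minimal geodesics from $x$ to $z$.

Let $u_\varepsilon$ minimize $p(c(u),z,\varepsilon)$ over $|u|\le\varrho/2$. By (H1), $u_\varepsilon\to0$. With $x_\varepsilon=c(u_\varepsilon)$, the limit $V$ takes values in $\{\pm\varrho\,\dot c(0)\}$ and has mean zero. Then $\lambda=\varrho^2>\varrho^2/m$, and Proposition 4.3 gives $k=2$. ∎

## 5 Smeariness in all directions

### 5.1 A fitted variance

*Proof of Theorem 3.2.* **Step 1: the metric.** Choose pairwise nonparallel unit vectors $e_1,\dots,e_J$ that form a union of orthonormal bases, such that the cubes $(e_j\cdot\xi)^3$ span all cubic forms. Sufficiently many generic bases will do. By differentiation, the squares span all quadratic forms.

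Take the Euclidean ball of radius $\frac12$ about $x=0$, together with thin cylinders around the segments $[-1,1]e_j$. Identify the two ends of each cylinder by translation. The result is a flat orientable ball with $1$-handles. It contains closed geodesics of length $2$ through $x$, with opposite points $z_j=\pm e_j$. Since $m\ge3$, it embeds smoothly in a chart of the given manifold.

Multiply the flat metric by $1+\psi|y^\perp|^2$. Here $\psi\ge0$ is a bump function with small support that is positive at $\frac34e_1$, and $y^\perp$ is the component orthogonal to $e_1$. Extend this metric from a neighborhood of the closed geodesics to the whole manifold. Finally, enlarge it near the boundary of that neighborhood, so that no path of length $1$ from $x$ can leave.

The points $x$ and $z_j$ are now joined by exactly two minimal geodesics, with initial velocities $\pm e_j$. Along the one with velocity $+e_1$ the radial sectional curvatures equal $-\psi$, so the Jacobian of $\exp_x$ at its end exceeds $1$. Along all the others the metric is flat. None has conjugate points.

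Laplace's method applied to the Chapman–Kolmogorov equation (Molchanov, 1975) gives, near $(x,z_j)$,
$$p=(2\pi t)^{-m/2}\big(H_+e^{-E_+/t}+H_-e^{-E_-/t}\big).$$
Here $E_\pm$ are half the squared lengths of the two nearby geodesics, and $H_\pm$ are as in (H3) for these geodesics. Put $c_j=\frac12\ln(H_+/H_-)$ at $(x,z_j,0)$. Then $c_1<0$, and $c_j=0$ for $j>1$.

**Step 2: removing the terms of order at most three.** Put $y_0=e_1/4$ and consider the signed measures
$$P=\Big(1-\varepsilon w-\varepsilon\sum_ja_j\Big)\delta_{\varepsilon h}+\varepsilon\sum_ja_j\,\delta_{(1+\varepsilon\tau_j)e_j}+\varepsilon w\,\delta_{y_0}.$$
With $S=\sum_ja_j+w|y_0|^2$, we have
$$L_P\doteq\frac{Sb}2-\frac m2\ln b+\varepsilon W .$$
The function $W$ is smooth in all variables and parameters up to $\varepsilon=0$. At $\varepsilon=0$,
$$W\doteq\frac b2|\xi-h|^2-wb\,y_0\cdot\xi-\sum_ja_j\ln\cosh\big(b(e_j\cdot\xi-\tau_j)+c_j\big).$$

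Let $b(\xi)$ minimize $L_P$ in $b$, and put
$$\Phi(\xi)=\varepsilon^{-1}\big(L_P(\xi,b(\xi))-L_P(0,b(0))\big).$$
Since $\nabla\Phi=W_\xi(\xi,b(\xi))$, this function is also smooth up to $\varepsilon=0$. We impose the equations
$$b(0)=1,\qquad\nabla\Phi(0)=0,\qquad\nabla^2\Phi(0)=0,\qquad\nabla^3\Phi(0)=0. \tag{8}$$

At $\varepsilon=0$ they are solved by $a_j=m/J$, $\tau_j=c_j$, $h=0$ and $w=0$. For these values $\Phi$ equals
$$\Phi_0(\xi)=\frac mJ\sum_j\Big(\frac{(e_j\cdot\xi)^2}2-\ln\cosh(e_j\cdot\xi)\Big)=\frac m{12J}\sum_j(e_j\cdot\xi)^4+O(|\xi|^6).$$

The linearization of (8) in the parameters is onto. Indeed, the first equation reads $S=m$ and is controlled by $w$. Keeping it satisfied, variations of $a_j$ add multiples of $\ln\cosh(e_j\cdot\xi)$ and linear terms, which gives all quadratic forms. Variations of $\tau_j$ add multiples of $\tanh(e_j\cdot\xi)$, which gives all cubic forms. Variations of $h$ give all linear forms. By the implicit function theorem, (8) has a solution within $O(\varepsilon)$ of the values above.

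**Step 3: positivity.** We must show that $w>0$. Identity (1) is linear in $P$, so it holds for signed measures, and we apply it at $(\xi,b)=(0,1)$.

Since $\nabla^2\Phi(0)=0$, we have $L_{\xi\xi}=L_{\xi b}\otimes L_{\xi b}/L_{bb}$. Also $L_{bb}\to m/2$ and $\varepsilon^{-1}L_{\xi b}\to(m/J)c_1e_1$. The left side of (1) is $\varepsilon^{-2}\operatorname{tr}L_{\xi\xi}$, so it tends to $2mc_1^2/J^2>0$.

On the right side, $\nabla_\mu\ell=O(\varepsilon)$ at the atom $\varepsilon h$. At the atoms near the $z_j$ we have $\nabla_\mu\ell=O(1)$, because $\tau_j-c_j=O(\varepsilon)$, and their mass is $O(\varepsilon)$. At $y_0$ we have $\nabla_\mu\ell=-y_0/\varepsilon+O(1)$. The right side is therefore $(w/\varepsilon)(|y_0|^2+O(\varepsilon))+O(\varepsilon)$. Hence $w>0$ for small $\varepsilon$, and $P$ is a probability measure.

**Step 4: conclusion.** Fix a small $\varepsilon$. The linearization of (8) is still onto. So for small $\sigma$, the equations can be solved for $P^\sigma$ after an arbitrarily small change of the parameters.

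Lemma 4.2 confines the minimizers to a fixed box. There $\Phi$ is $C^5$-close to $\Phi_0$, which is positive away from $0$ and has a positive definite quartic term. By (8), $\xi=0$ is the unique minimizer.

The Hessian of $\sum_j(e_j\cdot\xi)^4$ is positive definite for $\xi\ne0$. Indeed, the squares span, so $(e_j\cdot\xi)(e_j\cdot v)=0$ for all $j$ forces $v=0$. Hence $\Phi$ is convex near $0$. After the Morse lemma in $b$, Lemma 2.2 applies with $r=4$, and $F$ projects isomorphically onto $T_x\mathcal M$. ∎

### 5.2 A fitted covariance matrix

*Proof of Theorem 3.3.* Let $\omega=e^{2\pi i/3}$ and $\mathcal M=\mathbb C/2\mathbb Z[\omega]$. Write the normal densities on $\mathbb C$ as
$$\exp\Big(\operatorname{Re}(\eta y)+\tfrac12\operatorname{Re}(\bar qy^2)-\tfrac\beta2|y|^2-B\Big),\qquad\eta,q\in\mathbb C,\quad|q|<\beta .$$
With $\doteq$ again denoting equality up to a constant,
$$B\doteq-\frac12\ln(\beta^2-|q|^2)+\frac{\beta|\eta|^2+\operatorname{Re}(q\eta^2)}{2(\beta^2-|q|^2)},\qquad\mu=\frac{\beta\bar\eta+q\eta}{\beta^2-|q|^2}.$$
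The Fourier coefficients of the wrapped densities show that $\partial_vp_\theta\not\equiv0$ for $v\ne0$.

**Step 1: the distribution.** For $j=0,1,2$, the point $z_j=\omega^j(1+i/2)$ has two shortest lifts, $\omega^j(\pm1+i/2)$. The point $z_*=2i/\sqrt3$ has three, $2i\omega^j/\sqrt3$. Let $Q$ be the wrapped $\mathcal N(0,\varepsilon I)$ distribution and put
$$P=(1-3\alpha-\alpha')Q+\alpha\sum_j\delta_{z_j}^\sigma+\alpha'\delta_{z_*}^\sigma .$$
Here $\sigma=e^{-1/\varepsilon}$, $\alpha=a\varepsilon^2$ with $a$ near $8/3$, and $\alpha'=a'\varepsilon^3$ with $a'\in[0,1]$.

This regular distribution is invariant under $y\mapsto\omega y$ and $y\mapsto-\bar y$. So $L$ is invariant under $(\eta,q)\mapsto(\omega\eta,\omega q)$ and $(\eta,q)\mapsto(-\bar\eta,\bar q)$.

Consider the region $\sqrt\varepsilon|\eta|+\varepsilon|q|+|\varepsilon\beta-1|\le\delta$, for a small fixed $\delta$. There all lifts other than the shortest contribute exponentially little. So does the event that a $\mathcal N(0,\varepsilon I)$ vector has modulus above $\frac12$. Up to $O(e^{-c/\varepsilon})$ with all derivatives,
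$$L\doteq B+S\beta-\alpha\sum_j\ln\cosh\operatorname{Re}(\omega^jw)-\alpha'\ln\sum_je^{\operatorname{Re}(\omega^jw')}, \tag{9}$$
where
$$S=\varepsilon+O(\varepsilon^2),\qquad w=\eta-\frac{iq}2,\qquad w'=\frac{2i\eta}{\sqrt3}-\frac{2q}3 .$$

**Step 2: localization.** By convexity, the Kullback–Leibler divergence satisfies $\mathrm{KL}(P\|Q)\le(3\alpha+\alpha')\,O(1/\varepsilon)=O(\varepsilon)$. If $p_\theta$ fits $P$ at least as well as $Q$ does, Pinsker's inequality gives $\|p_\theta-Q\|_{L^1}=O(\sqrt\varepsilon)$. Comparing Fourier coefficients at frequencies up to order $\varepsilon^{-1/2}$ gives $\Sigma/\varepsilon\to I$ and $\mu=o(\sqrt\varepsilon)$. So minimizers exist and lie in the region above.

Put $\eta=\sqrt\varepsilon\,\tilde\eta$ and $\beta=1/S+b$. In the variables $(\tilde\eta,q,b)$, the function $\varepsilon^{-2}(B+S\beta)$ is uniformly strongly convex on this region and is critical at $0$. The rest of $\varepsilon^{-2}L$ has bounded gradient. Hence the minimizers stay bounded. On bounded sets, up to constants and with all derivatives,
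$$\varepsilon^{-2}L\to\tfrac12\big(|\tilde\eta|^2+b^2+|q|^2\big)-a\sum_j\ln\cosh\operatorname{Re}(i\omega^jq/2). \tag{10}$$
For $a=8/3$ this limit is positive away from $0$, because $\ln\cosh u<u^2/2$ for $u\ne0$. Its part in $q$ is then $|q|^4/64+O(|q|^6)$.

**Step 3: removing the quadratic and cubic terms.** Let $g(q)$ be the minimum of $\varepsilon^{-2}L$ over $(\tilde\eta,b)$. By symmetry,
$$g\doteq c_2|q|^2+c_3\operatorname{Re}q^3+c_4|q|^4+O(|q|^5),$$
with a uniform remainder. By (10), $c_2\to\frac12-\frac{3a}{16}$ together with its derivative in $a$. So the equation $c_2=0$ determines $a$ as a continuous function of $a'$, and $a\to8/3$ uniformly.

By symmetry, the minimizing parameters are $\beta=\beta_*+O(|q|^2)$ and $\eta=\nu q+O(|q|^2)$, with $\nu$ purely imaginary and $\varepsilon\beta_*\to1$. The quadratic part of (9) in $(\eta,q)$ is
$$\frac{|\eta|^2}{2\beta_*}+\frac{|q|^2}{2\beta_*^2}-\frac{3\alpha}4|w|^2-\frac{\alpha'}4|w'|^2 .$$
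Minimizing it in $\eta$ gives $\nu=-2i\varepsilon(1+o(1))$.

Second order corrections to the minimizer do not affect the cubic term of $g$. This term is therefore obtained by evaluating the cubic part of (9),
$$\frac{\operatorname{Re}(q\eta^2)}{2\beta_*^2}-\frac{\alpha'}{24}\operatorname{Re}(w'^3),$$
at $\eta=\nu q$. We find
$$c_3=-2\varepsilon^2(1+o(1))+\frac{a'\varepsilon}{81}(1+o(1)).$$
For small $\varepsilon$ this is negative at $a'=0$ and positive at $a'=1$. Choose $a'$ with $c_3=0$.

Now $g\doteq c_4|q|^4+O(|q|^5)$ with $c_4\to1/64$. Together with (10), this shows that $L$ has the unique minimizer $(0,0,\beta_*)$. Moreover $g$ is convex near $0$. The estimator is consistent by the uniform law of large numbers on the compact parameter set.

After the Morse lemma in $(\eta,\beta)$, Lemma 2.2 applies with $r=4$ and $F=\{(\nu q,q,0):q\in\mathbb C\}$. On $F$, the differential of $\mu$ is $q\mapsto\bar\nu\bar q/\beta_*$. It is an isomorphism because $\nu\ne0$. ∎

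## A Auxiliary results

### A.1 Proof of Lemma 2.2

We first recall the argument of Schulz (1991). Let $\operatorname{ord}(v)$ be the order of $s\mapsto\Psi(sv)$ at $0$. It is even, since $\Psi\ge0$. Convexity gives $2\Psi(s(v+v'))\le\Psi(2sv)+\Psi(2sv')$, so the sets $\{\operatorname{ord}\ge j\}$ form a finite flag of subspaces. Choose a basis adapted to this flag, with orders $r_i$. Put
$$D_\delta=\operatorname{diag}(\delta^{1/r_i}),\qquad\Psi_\delta=\delta^{-1}\Psi\circ D_\delta .$$

As $\delta\to0$, the nonnegative convex functions $\Psi_\delta$ are bounded on bounded parts of the axes, and hence on compact sets. The Taylor remainder of $\Psi$ after degree $r$ contributes $O(\delta^{1/r})$. So the Taylor polynomial contains no monomial $w^\alpha$ with $\sum_i\alpha_i/r_i<1$. Thus $\Psi_\delta$ converges locally uniformly to a convex polynomial $Q\ge0$ with $Q\circ D_\delta=\delta Q$.

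The zero set of $Q$ is convex and algebraic, so it is a subspace. It is invariant under $D_\delta$, so it is spanned by eigenvectors of $D_\delta$. An eigenvector $v$ with eigenvalue $\delta^{1/j}$ has order $j$, and so $Q(v)=\lim_{s\to0}s^{-j}\Psi(sv)>0$. Hence $Q$ vanishes only at $0$, and $Q\ge c\sum_i|w_i|^{r_i}$. A polynomial with this growth is not affine on any segment, so $Q$ is strictly convex.

Let $G_n=\sqrt n(L_n-L)$. All its derivatives have bounded second moments. By Sobolev embedding, its $C^2$ norm near $0$ is bounded in probability. Also $\nabla G_n(0)$ converges in distribution to a centered normal vector $Z$.

The covariance of $Z$ is nonsingular. Otherwise some $\partial_v\ln p_\theta$ is constant, because $P$ has full support. Integrating against $p_\theta$ shows that the constant is zero, contrary to the hypothesis.

Take $\delta=n^{-r/(2r-2)}$. With probability tending to one, $w_n=D_\delta^{-1}\theta_n$ minimizes
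$$\Psi_\delta(w)+\delta^{-1/r}\big(G_n(D_\delta w)-G_n(0)\big).$$
The second term is $O_P(1)|w|$. By convexity and the growth of $Q$, for every $K$ there is $R$ such that $\Psi_\delta(w)\ge K|w|$ for $|w|\ge R$ and small $\delta$. So $w_n$ is tight.

Let $\Pi$ be the coordinate projection onto $F$. The displayed process converges in distribution, uniformly on compact sets, to $Q(w)+Z\cdot\Pi w$. By the argmin theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2), $w_n$ converges in distribution to its unique minimizer $w_*$. Hence $\delta^{-1/r}\theta_n$ converges in distribution to $Y=\Pi w_*$.

Finally, $\tilde Q(y)=\min\{Q(w):\Pi w=y\}$ is convex and locally semiconcave, so its gradient is locally Lipschitz. We have $\nabla\tilde Q(Y)=-\Pi Z$. Locally Lipschitz self-maps of $F$ send null sets to null sets, so $Y$ has a density on $F$. ∎

### A.2 Proof of Lemma 4.1

We follow Molchanov's method. Put $E(x,y,z)=d(x,y)^2+d(y,z)^2$. Then $E\ge d(x,z)^2/2$, with equality exactly when $y$ is the midpoint of a minimal geodesic from $x$ to $z$. Such triples form a compact set on which $y$ is a cut point of neither $x$ nor $z$. Let $\chi\in[0,1]$ be a smooth cutoff that equals $1$ near this set and is supported away from both cut loci. Put $\chi_\varepsilon(y)=\chi(x_\varepsilon,y,z_\varepsilon)$.

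Split the integral
$$p(x',z',t)=\int p(x',y,t/2)\,p(y,z',t/2)\,dy$$
using $\chi_\varepsilon$ and $1-\chi_\varepsilon$. Apply (H3) to the first part and (H2) to the second. Define
$$U=\frac{E(x_\varepsilon,y,z_\varepsilon)-\varrho_\varepsilon^2/2}\varepsilon\ge0,\qquad V=2\log_{x_\varepsilon}y,\qquad V'=2\log_{z_\varepsilon}y .$$
Taylor expansion gives
$$\Lambda_\varepsilon\doteq m\ln b+\ln\Big(\int e^{-bU+b(V\cdot\xi+V'\cdot\xi')+O(\varepsilon)}H_\varepsilon\chi_\varepsilon\,dy+O(e^{-c/\varepsilon})\Big).$$
Here $H_\varepsilon=H(x_\varepsilon,y,0)H(y,z_\varepsilon,0)$ is bounded above and below on the support of $\chi_\varepsilon$. Both error estimates hold with all derivatives.

The function $U$ is bounded on the ball of radius $\varepsilon$ about a midpoint, so the integral is at least $c\varepsilon^m$. Also $U=O(1/\varepsilon)$. Splitting at $U=C_j|\ln\varepsilon|$, with $C_j$ large, shows that the $j$-th moment of $U$ under the normalized integrand is $O(|\ln\varepsilon|^j)$. The vectors $V$ and $V'$ are bounded. Derivatives of $\Lambda_\varepsilon$ are bounded by polynomials in these moments, which proves (a).

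Along a subsequence, the probability measures proportional to $e^{-U}H_\varepsilon\chi_\varepsilon\,dy$ converge weakly. By the lower bound $c\varepsilon^m$, the limit is supported on midpoints of $x$ and $z$. Each midpoint determines a minimal geodesic, whose inward velocities are $V$ and $V'$. This proves (b). ∎

### A.3 Proof of Lemma 4.2

We choose $\sigma_0(\varepsilon)$ so small that the following estimates, which we derive for $P$, also hold for $P^\sigma$.

Using (H3) on $P'$ and (H1) on $P''$ gives $L(x,\varepsilon)\le\frac m2\ln\varepsilon+O(1)$. The hypotheses imply $\int d(y,\mu)^2P(dy)\ge c(\varepsilon+d(x,\mu)^2)$. So by (H1), for $t\le1$,
$$L(\mu,t)\ge\frac m2\ln t+\frac{c\,(\varepsilon+d(x,\mu)^2)}{4t}-O(1). \tag{11}$$
For $t\ge1$, $L$ is bounded below by a constant. Hence the minimum is attained, and every minimizer has $t\asymp\varepsilon$ and $d(x,\mu)=O(\sqrt\varepsilon)$.

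On this set use normal coordinates at $x$. By (H3), $t\nabla_\mu\ell(y)=\mu-y+O(\varepsilon)$ on the support of $P'$. By Lemma 4.1, $t\nabla_\mu\ell$ is bounded everywhere. Therefore $t\nabla_\mu L=\mu+O(\varepsilon)$, and minimizers satisfy $\mu=O(\varepsilon)$.

For consistency, fix $\varepsilon$ and $\sigma$. The empirical second moments converge uniformly in $\mu$. So almost surely (11) eventually holds for $L_n$, with a smaller $c$. As $t\to\infty$, $\ell$ tends uniformly to $\ln\operatorname{vol}\mathcal M$, which exceeds $\min L$ for small $\varepsilon$. The sample minimizers thus eventually exist and lie in a fixed compact set. The uniform law of large numbers on this set completes the proof. ∎

## References

Bhattacharya, R. and Patrangenaru, V. (2005). Large sample theory of intrinsic and extrinsic sample means on manifolds II. *Ann. Statist.* 33.

Burago, D., Burago, Y. and Ivanov, S. (2001). *A Course in Metric Geometry*. AMS.

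Cao, Y. (2026). Uniform limit theorems for diffusion means on compact Riemannian manifolds. arXiv:2601.02832.

Ebin, D. (1970). The manifold of Riemannian metrics. *Proc. Sympos. Pure Math.* 15.

Ellis, R. and Newman, C. (1978). Limit theorems for sums of dependent random variables occurring in statistical mechanics. *Z. Wahrsch. Verw. Gebiete* 44.

Eltzner, B., Hansen, P., Huckemann, S. and Sommer, S. (2023). Diffusion means in geometric spaces. *Bernoulli* 29. Numbering as in arXiv:2105.12061.

Eltzner, B. and Huckemann, S. (2019). A smeary central limit theorem for manifolds with application to high-dimensional spheres. *Ann. Statist.* 47.

Hotz, T. and Huckemann, S. (2015). Intrinsic means on the circle: uniqueness, locus and asymptotics. *Ann. Inst. Statist. Math.* 67.

Hotz, T., Le, H. and Wood, A. (2024). Central limit theorem for intrinsic Fréchet means in smooth compact Riemannian manifolds. *Probab. Theory Related Fields* 189.

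Hsu, E. (2002). *Stochastic Analysis on Manifolds*. AMS.

Kuiper, N. (1949). On conformally-flat spaces in the large. *Ann. of Math.* 50.

Li, P. and Yau, S.-T. (1986). On the parabolic kernel of the Schrödinger operator. *Acta Math.* 156.

Ludewig, M. (2019). Strong short-time asymptotics and convolution approximation of the heat kernel. *Ann. Global Anal. Geom.* 55. arXiv:1607.05152.

Molchanov, S. (1975). Diffusion processes and Riemannian geometry. *Russian Math. Surveys* 30.

Neel, R. (2007). The small-time asymptotics of the heat kernel at the cut locus. *Comm. Anal. Geom.* 15.

Neel, R. and Sacchelli, L. (2020). Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges. arXiv:2012.12888.

Neel, R. and Stroock, D. (2004). Analysis of the cut locus via the heat kernel. *Surv. Differ. Geom.* 9.

Pal, S. (2026). Sharp support thresholds for smeariness of absolutely continuous measures on spheres. arXiv:2606.02144.

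Pu, P. M. (1952). Some inequalities in certain nonorientable Riemannian manifolds. *Pacific J. Math.* 2.

Schulz, H. (1991). Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms. *Indiana Univ. Math. J.* 40.

Sommer, S. and Svane, A. M. (2017). Modelling anisotropic covariance using stochastic development and sub-Riemannian frame bundle geometry. *J. Geom. Mech.* 9.

Tran, D., Eltzner, B. and Huckemann, S. (2021). Smeariness begets finite sample smeariness. In *Geometric Science of Information*. Springer.

van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes*. Springer.
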